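# The $L^q$ spectrum of self-affine measures on sponges with overlaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolossváry determined the $L^q$ spectrum, for all real $q$, of self-affine measures on diagonal sponges in $\mathbb R^d$ whose principal projections satisfy the open set condition. We allow these projections to overlap. If the lengths in each fibre add up to less than one, then his formula holds for all $q\in\mathbb R$ and all weights, for all translations outside a set of positive codimension. For homogeneous sponges it holds under an explicit Diophantine condition. Both results rest on deterministic criteria which contain his theorem. We also turn the formula into a convex programme in $d$ variables. This gives differentiability at $q=1$, a proof of his conjecture on a family of Barański sponges, and a sponge in $\mathbb R^3$ on which his closed form fails for every $q\ne1$.

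## 1. Introduction

The $L^q$ spectrum $T(\nu,q)$ records how unevenly a measure $\nu$ is spread at small scales. Positive $q$ detect heavy balls, negative $q$ detect light ones, and $q=0$ gives the box dimension of the support. For self-conformal measures the defining limit exists for $q>0$ regardless of overlaps [PS]. Negative $q$ are more delicate, since a light cylinder becomes invisible when a heavy one lies on top of it.

Among diagonal self-affine measures, Olsen [O] treated Bedford–McMullen sponges for all real $q$. Feng and Wang [FW] and Fraser [Fr] treated planar carpets for $q\ge0$. Kolossváry [K, Theorem 3.3] then proved in every dimension that
$$T(\nu,q)=P(q)\qquad\text{for all }q\in\mathbb R,\tag{1.1}$$
where $P$ is a pressure given by a variational formula. He assumed the *separation of principal projections condition* (SPPC): in each relevant coordinate subspace, two first level boxes either coincide or have disjoint interiors.

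### Main contribution

We replace the SPPC by three of its consequences, all of which permit overlaps: a length condition (L) on the linear parts, exponential separation (E), and a smallness condition (S) on the overlaps.

- Conditions (L) and (E) give (1.1) for $q\ge0$, and (S) gives it for $q\le1$ (Theorem 3.2). Together these contain Kolossváry's theorem.
- If (L) is strict, then (1.1) holds **for all real $q$** and all weights, for all translations outside a set of positive codimension (Theorem 3.3).
- For homogeneous sponges, (1.1) holds for all real $q$ under a Diophantine condition which can be checked in explicit overlapping examples (Theorem 3.4).
- The pressure is a maximum of finitely many convex programmes in $d$ variables (Theorem 2.1). We use this to settle Question 4.1 and Conjecture 1 of [K].

We do not prove that (L) and (E) alone suffice for $q<0$; see Section 4.

**Structure of paper.** Sections 2 and 3 state the results. Section 4 discusses related work and three examples. Sections 5 to 8 contain the proofs.

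### 1.1. The $L^q$ spectrum

Let $T_\delta(\nu,q)$ be the supremum of $\sum_i\nu(B(x_i,\delta))^q$ over families of disjoint closed balls centred in the support of $\nu$. All logarithms are to base 2, and we write $\ell=\log(1/\delta)$. Then
$$T(\nu,q)=\lim_{\delta\to0}\ell^{-1}\log T_\delta(\nu,q),$$
and every formula for $T(\nu,q)$ below includes the existence of this limit. We write $H$, $I$ and $D(\cdot\|\cdot)$ for entropy, mutual information and relative entropy.

### 1.2. Self-affine sponges and measures

A *sponge* is the attractor of a finite family $\{f_i\}_{i\in\mathcal I}$ of distinct maps of $\mathbb R^d$ which act on the $n$-th coordinate by
$$f_i^{(n)}(x)=a_i^{(n)}x+t_i^{(n)},\qquad \lambda_i^{(n)}:=|a_i^{(n)}|\in(0,1).$$
Let $\lambda_{\min}$ and $\lambda_{\max}$ be the extreme ratios. Let $\Sigma=\mathcal I^{\mathbb N}$, with shift $\tau$ and coding map $\pi=(\pi_1,\dots,\pi_d)$. A positive probability vector $\boldsymbol\mu$ on $\mathcal I$ gives $\widetilde\nu=\boldsymbol\mu^{\mathbb N}$ and the self-affine measure $\nu=\widetilde\nu\circ\pi^{-1}$.

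For a permutation $\sigma\in\mathcal S_d$ and $0\le n\le d$, identify two letters if their maps agree in the coordinates $\sigma_1,\dots,\sigma_n$. Let $\Pi_n^\sigma:\mathcal I\to\mathcal I_n^\sigma$ be the quotient map, applied to words letter by letter, and let $\mu_n^\sigma$ be the image of $\boldsymbol\mu$. A *fibre* of $\mathcal I_n^\sigma$ is the set of its elements lying over one element of $\mathcal I_{n-1}^\sigma$. In particular $\mathcal I_1^\sigma$ is a single fibre.

## 2. A dual formula for the pressure

### 2.1. Symbolic setting

We use the framework of [K]. Let $L_\delta(\mathbf i,n)$ be the least $L$ with $\lambda_{i_1}^{(n)}\cdots\lambda_{i_L}^{(n)}\le\delta$. Fix $\Lambda$ such that $L_\delta\le\Lambda\ell$ for $\delta\le1/2$. The word $\mathbf i$ is *$\sigma$-ordered* at scale $\delta$ if
$$L_\delta(\mathbf i,\sigma_1)\ge\dots\ge L_\delta(\mathbf i,\sigma_d),$$
with tied coordinates listed in increasing order. Let $\mathcal A$ be the set of orderings which occur at arbitrarily small scales. For small $\delta$ no other ordering occurs.

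The *approximate cubes*
$$B_\delta(\mathbf i)=\{\mathbf j\in\Sigma:\ f^{(n)}_{j_k}=f^{(n)}_{i_k}\text{ for all }n\text{ and all }k\le L_\delta(\mathbf i,n)\}$$
partition $\Sigma$, and their images under $\pi$ have diameter $O(\delta)$. Put $Z_\delta(q)=\sum_B\widetilde\nu(B)^q$, summed over this partition.

### 2.2. Pressure and duality

Write $\chi_m(\mathbf p)=-\sum_ip(i)\log\lambda_i^{(m)}$. Consider probability vectors $\mathbf p_n$ on $\mathcal I_n^\sigma$ and numbers $C_n\ge0$ such that
$$\sum_{n=m}^dC_n\chi_{\sigma_m}(\mathbf p_n)=1\qquad(1\le m\le d).\tag{2.1}$$
Let $V^\sigma(q)$ be the maximum, over this compact set, of
$$t(C,\mathbf p)=\sum_{n=1}^dC_n\Big(H(\mathbf p_n)+q\sum_ip_n(i)\log\mu_n^\sigma(i)\Big),$$
with $V^\sigma=-\infty$ if the set is empty. The variational formula of [K] is $\max_\sigma V^\sigma(q)$.

For $\mathbf s\in\mathbb R^d$ define the convex functions
$$g_n^\sigma(\mathbf s)=\log\sum_{i\in\mathcal I_n^\sigma}\mu_n^\sigma(i)^q\prod_{m\le n}\big(\lambda_i^{(\sigma_m)}\big)^{s_m},$$
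and put
$$R^\sigma(q)=\inf\{s_1+\dots+s_d:\ g_n^\sigma(\mathbf s)\le0\text{ for }1\le n\le d\}.$$

**Theorem 2.1.** *For every sponge, every $\sigma$ and every $q\in\mathbb R$ we have $V^\sigma(q)=R^\sigma(q)$. Moreover,*
$$P(q):=\lim_{\delta\to0}\ell^{-1}\log Z_\delta(q)=\max_{\sigma\in\mathcal A}R^\sigma(q)=\max_{\sigma\in\mathcal S_d}R^\sigma(q).$$

The closed form $T_d^\sigma(q)$ of [K] is the value of $s_1+\dots+s_d$ at the unique point where all $d$ constraints are equalities. Thus $R^\sigma\le T_d^\sigma$.

**Corollary 2.2.** *The function $P$ is differentiable at $q=1$. If $\chi_{\sigma_1}(\boldsymbol\mu)\le\dots\le\chi_{\sigma_d}(\boldsymbol\mu)$, then*
$$-P'(1)=\sum_{n=1}^d\frac{H(\mu_n^\sigma)-H(\mu_{n-1}^\sigma)}{\chi_{\sigma_n}(\boldsymbol\mu)}.$$

## 3. Application to sponges with overlaps

The distance from a point to the other pieces in its fibre is measured by
$$\Delta_n^\sigma(\mathbf i)=\inf\{|\pi_{\sigma_n}(\mathbf i)-\pi_{\sigma_n}(\mathbf j)|:\ \Pi^\sigma_{n-1}\mathbf j=\Pi^\sigma_{n-1}\mathbf i,\ \Pi^\sigma_nj_1\ne\Pi^\sigma_ni_1\},$$
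with $\inf\emptyset=\infty$. Let $\Delta$ be the minimum of these functions over $\sigma\in\mathcal A$ and $1\le n\le d$.

**Definition 3.1.** Conditions (L) and (E) are required for all $\sigma\in\mathcal A$ and $1\le n\le d$.

**(L)** On each fibre of $\mathcal I_n^\sigma$ we have $\sum_i\lambda_i^{(\sigma_n)}\le1$. We call (L) *strict* if all these sums are less than 1.

**(E)** There is $c>0$ such that the following holds for infinitely many $k$. If distinct words $u,v\in(\mathcal I_n^\sigma)^k$ lie over the same word in $(\mathcal I_{n-1}^\sigma)^k$, and $f_u^{(\sigma_n)},f_v^{(\sigma_n)}$ have the same slope, then
$$|f_u^{(\sigma_n)}(0)-f_v^{(\sigma_n)}(0)|\ge c^k.$$

**(S)** For each $\mathbf p$ in a dense set of positive probability vectors on $\mathcal I$, there is $c>0$ with $\int\Delta^{-c}\,d\mathbf p^{\mathbb N}<\infty$.

For algebraic parameters, (E) only says that no such pair of maps coincides; see [H].

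The SPPC requires, for $\sigma\in\mathcal A$, that the intervals $f_i^{(\sigma_n)}((0,1))$ be disjoint within each fibre. It comes with the standing assumptions of [K]: each $f_i$ maps $[0,1]^d$ into itself, and each face of the cube is missed by some $f_i([0,1]^d)$.

### 3.1. Results for the $L^q$ spectrum

**Theorem 3.2.** *Let $\nu$ be a self-affine measure on a sponge.*

*(a) If (L) and (E) hold, then $T(\nu,q)=P(q)$ for all $q\ge0$.*

*(b) If (S) holds, then $T(\nu,q)=P(q)$ for all $q\le1$.*

*(c) The SPPC implies (L), (E) and (S).*

Now keep the slopes fixed and move the translations, preserving all coincidences $f_i^{(n)}=f_j^{(n)}$. There is one parameter for each distinct map in each coordinate, say $M$ in total. Off finitely many hyperplanes in $\mathbb R^M$ no new coincidence appears, so $P$ does not change.

**Theorem 3.3.** *Suppose that (L) is strict. Choose $s\in[0,1)$ such that $\sum_i(\lambda_i^{(\sigma_n)})^s\le1$ on all the fibres in (L). Then (E) and (S) hold for all translations outside a subset of $\mathbb R^M$ of Hausdorff dimension at most $M-1+s$. For all these translations,*
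$$T(\nu,q)=\max_{\sigma\in\mathcal A}R^\sigma(q)\qquad\text{for every }\boldsymbol\mu\text{ and every }q\in\mathbb R.$$

Call the sponge *homogeneous* if all its maps have the same linear part $\operatorname{diag}(a_1,\dots,a_d)$. We then order the coordinates so that $|a_1|\ge\dots\ge|a_d|$. Thus $\mathcal A=\{\mathrm{Id}\}$, and we drop $\sigma$. Let
$$\mathcal E_n=\{t_i^{(n)}-t_j^{(n)}:\ \Pi_{n-1}i=\Pi_{n-1}j\}.$$

**Theorem 3.4.** *Let the sponge be homogeneous and let (L) be strict. Suppose that for each $n$ there is $c>0$ such that, for infinitely many $k$, the sums $\sum_{j\le k}a_n^{j-1}e_j$ given by distinct $e\in\mathcal E_n^k$ are at least $c^k$ apart. Then $T(\nu,q)=P(q)$ for every $\boldsymbol\mu$ and every $q\in\mathbb R$.*

Whenever (1.1) holds for all $q$, the Frostman and box dimensions of $\nu$ are the limits of $-P(q)/q$ at $+\infty$ and $-\infty$. Indeed, $T_\delta(\nu,q)$ lies between $\sup_x\nu(B(x,\delta))^q$, with $x$ in the support, and $O(\delta^{-d})$ times that number.

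**Main idea of proof.** For $q\ge0$ we show that every ball meets only $\delta^{-o(1)}$ approximate cubes. This is not enough for $q<0$, because one heavy neighbour can spoil a ball. There we show that most words of the type which carries the pressure have no neighbour with a substantially different coding.

## 4. Discussion and three worked out examples

For $d=1$, Theorem 3.2(a) follows from Shmerkin's theorem [S], as observed by Barral and Feng [BF]. On the line, (L) and the absence of exact overlaps are both necessary already at $q=0$. The box dimension of planar carpets with shifted columns or rows was found in [FS, P], and closed forms for planar spectra were studied in [Fr, FLMY]. The exact overlaps conjecture was recently proved on the line [OA, KK] and for diagonal self-affine sets [R]. Those results concern Hausdorff dimension and are not used here. We know of no earlier formula for negative $q$ on sponges with overlapping principal projections.

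In higher dimensions the digits available in one coordinate depend on the letters seen in the previous ones. We therefore need a form of Shmerkin's bound which is uniform over all sequences of digit sets (Proposition 6.1). Its proof follows the outline of Hochman [H] and Shmerkin [S], in which a lack of growth under convolution forces saturation. A worst case exponent also appears in the work of Shmerkin and Usuki [SU]. We replace the inverse theorem by a resampling argument in the spirit of Tao's entropic Balog–Szemerédi–Gowers lemma [T]. Grouping blocks by their slope goes back to [GSSY]. Theorem 3.3 uses transversality, as in [Fa], and Kaufman's method for exceptional sets.

Two natural strengthenings remain unproved.

**Question 4.1.** Do (L) and (E) imply (1.1) for $q<0$? Can (E) be replaced in Theorem 3.2(a) by the absence of exact overlaps?

The first part is related to the problem, raised by Simon and Xiao [SX], of whether the overlaps of a self-similar set can carry positive natural measure.

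### 4.1. An explicit carpet with overlapping columns

Let $\xi=\sqrt5-2$. Take the linear part $\operatorname{diag}(1/4,1/5)$ and any set of translations in $\{0,\xi,1\}^2$ which uses all three columns. Then (L) is strict.

The difference of two sums in Theorem 3.4 has the form $Q_1(a_n)+\xi Q_2(a_n)$. Here $Q_1,Q_2$ have degree less than $k$ and coefficients in $\{0,\pm1,\pm2\}$, and are not both zero. A non-zero polynomial of this kind does not vanish at $1/4$ or $1/5$. As $\xi$ is a quadratic irrational, the difference is $\gtrsim a_n^{2k}$ in modulus. So (1.1) holds for all real $q$.

The columns really overlap. Let $K$ be the projection of the carpet to the first axis. The intervals $e+[-1/3,1/3]$, $e\in\mathcal E_1$, have union $[-4/3,4/3]$, so $K-K=[-4/3,4/3]$. This interval contains $4\xi$, hence $K/4$ meets $K/4+\xi$. The same is true for all nearby translations.

### 4.2. Failure of the closed form

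Question 4.1 of [K] asks whether, under the SPPC, $T(\nu,q)=\max_{\sigma\in\mathcal A}T_d^\sigma(q)$ on some interval, whether this interval contains 0, and whether $T(\nu,\cdot)$ is differentiable at 1. Corollary 2.2 answers the last part positively. The first two parts have a negative answer.

Cut the unit cube into three slabs of width $1/3$ along the first axis. In the first slab put four maps with linear part $\operatorname{diag}(1/3,1/4,1/4)$, arranged in a $2\times2$ grid, each of weight $1/12$. In the other two slabs put one map each, of weight $1/3$, with linear parts $\operatorname{diag}(1/3,1/4,1/5)$ and $\operatorname{diag}(1/3,1/5,1/4)$. The SPPC holds. The only orderings are $(1,2,3)$ and $(1,3,2)$, and they give the same programme.

The first constraint is tight at $s_1=1-q$. For this $s_1$ the other two read
$$2^{1-q}4^{-s_2}+4^{-s_2}+5^{-s_2}\le3,$$
$$4^{1-q}4^{-s_2-s_3}+4^{-s_2}5^{-s_3}+5^{-s_2}4^{-s_3}\le3.$$
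Let $q\ne1$, and let $s_2,s_3$ make both tight. Then $s_2\ne0$, so $x=4^{-s_2}-1$ and $y=5^{-s_2}-1$ satisfy $xy>0$. If $s_3$ is replaced by $s_2$, the last left-hand side becomes
$$(1-x-y)^2+2(1+x)(1+y)=3+(x+y)^2+2xy>3.$$
Hence $s_3>s_2$.

Now replace both $s_2$ and $s_3$ by their mean. The first inequality becomes strict, and so does the second, by the inequality of arithmetic and geometric means. We can then lower $s_3$. Therefore
$$T(\nu,q)<\max_{\sigma\in\mathcal A}T_3^\sigma(q)\qquad\text{for every }q\ne1.$$

### 4.3. A Barański sponge in three dimensions

Let $1/N<c<b<a<1-b$ and $a+c<1$. The sponge of [K, Section 4.2] has $N$ maps with linear part $\operatorname{diag}(a,b,1/N)$, stacked along the third axis, and one further map with linear part $\operatorname{diag}(c,1-b,1/N)$. It satisfies the SPPC, and its orderings are $\sigma=(1,2,3)$ and $\omega=(2,1,3)$. Conjecture 1 of [K] states that its box dimension is $\max\{T_3^\sigma(0),T_3^\omega(0)\}$. We prove this.

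Let $x,y$ be the exponents attached to the first two coordinates. After eliminating the third, both programmes minimise
$$\phi(x,y)=x+y+\log_N\big(Na^xb^y+c^x(1-b)^y\big)$$
over the convex region $a^xb^y+c^x(1-b)^y\le1$. For $\sigma$ we also require $x\ge t$, where $a^t+c^t=1$. For $\omega$ we require $y\ge1$.

The function $\phi$ is convex. It increases in both variables, since $a,b,c,1-b>1/N$. The boundary of the region is a decreasing graph $y=y(x)$ through $(0,1)$ and $(t,0)$. Thus $\psi(x)=\phi(x,y(x))$ is convex, and
$$R^\sigma(0)=\inf_{x\ge t}\psi,\qquad R^\omega(0)=\inf_{x\le0}\psi,\qquad T_3^\sigma(0)=\psi(t),\qquad T_3^\omega(0)=\psi(0).$$
If $\psi(t)\ge\psi(0)$, convexity gives $R^\sigma(0)=\psi(t)$. Otherwise it gives $R^\omega(0)=\psi(0)$. In both cases $P(0)=\max\{\psi(0),\psi(t)\}$, as conjectured.

## 5. Proof of Theorem 2.1 and Corollary 2.2

### 5.1. Duality

By Gibbs' inequality, for all $C_n\ge0$,
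$$\sum_ms_m+\sum_nC_ng_n^\sigma(\mathbf s)=\max_{\mathbf p_1,\dots,\mathbf p_d}\Big[t(C,\mathbf p)+\sum_ms_m\Big(1-\sum_{n\ge m}C_n\chi_{\sigma_m}(\mathbf p_n)\Big)\Big].$$
This gives $V^\sigma\le R^\sigma$.

Suppose that $R^\sigma>-\infty$. The constraints are convex and hold strictly when all $s_m$ are large. By the Kuhn–Tucker theorem, there are $C_n\ge0$ for which the infimum over $\mathbf s\in\mathbb R^d$ of the left-hand side equals $R^\sigma$. The bracket is affine in $\mathbf s$, and is concave and continuous in $\mathbf p$, which ranges over a compact convex set. By the minimax theorem we may exchange the infimum and the maximum. The infimum of the bracket is $t(C,\mathbf p)$ if (2.1) holds, and $-\infty$ otherwise. Hence $V^\sigma\ge R^\sigma$.

### 5.2. Upper bound

Let $\mathbf s$ satisfy the constraints for $\sigma$. Consider a $\sigma$-ordered cube $B$ with stopping times $L_n=L_\delta(\mathbf i,\sigma_n)$, and put $L_{d+1}=0$. The cube is determined by the letters $\Pi_n^\sigma i_k$ for $L_{n+1}<k\le L_n$, and
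$$\widetilde\nu(B)^q\,\delta^{s_1+\dots+s_d}\asymp\prod_{n=1}^d\ \prod_{L_{n+1}<k\le L_n}\Big(\mu_n^\sigma(\Pi_n^\sigma i_k)^q\prod_{m\le n}\big(\lambda_{i_k}^{(\sigma_m)}\big)^{s_m}\Big).$$
For fixed $(L_n)$ the right-hand sides add up to at most 1. There are $O(\ell^d)$ choices of $(L_n)$. Hence $\limsup\ell^{-1}\log Z_\delta\le\max_{\sigma\in\mathcal A}R^\sigma$.

### 5.3. Test measures and the lower bound

Given numbers $C_n\ge0$ and positive probability vectors $\mathbf r_n$ on $\mathcal I$, the *test measure* $\theta_\delta$ is the following product measure on $\Sigma$. The first $\lfloor C_d\ell\rfloor$ letters have law $\mathbf r_d$, the next $\lfloor C_{d-1}\ell\rfloor$ have law $\mathbf r_{d-1}$, and so on down to $\mathbf r_1$. We call these blocks *stages*. All later letters also have law $\mathbf r_1$.

**Lemma 5.1.** *Fix $q\in\mathbb R$, $\varepsilon>0$ and a dense set $\mathcal P_0$ of positive probability vectors. There are $h,\alpha$ with $h-q\alpha=\max_{\sigma\in\mathcal S_d}V^\sigma(q)$, and a test measure with vectors in $\mathcal P_0$, such that with $\theta_\delta$-probability tending to 1,*
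$$\theta_\delta(B_\delta(\mathbf i))\le\delta^{h-\varepsilon},\qquad\delta^{\alpha+\varepsilon}\le\widetilde\nu(B_\delta(\mathbf i))\le\delta^{\alpha-\varepsilon}.\tag{5.1}$$

*Proof.* Take a maximiser $(\sigma,C,\mathbf p)$ and put
$$h=\sum_nC_nH(\mathbf p_n),\qquad\alpha=-\sum_nC_n\sum_ip_n(i)\log\mu_n^\sigma(i).$$
Choose $\mathbf r_n\in\mathcal P_0$ whose image on $\mathcal I_n^\sigma$ is within $\eta$ of $\mathbf p_n$. By (2.1) and the law of large numbers, with probability tending to 1,
$$L_\delta(\mathbf i,\sigma_m)=(C_m+\dots+C_d)\ell+O(\eta\ell)\qquad\text{for all }m.$$
So, at all positions further than $O(\eta\ell)$ from the ends of the stages, $B_\delta(\mathbf i)$ prescribes exactly $\Pi_n^\sigma i_k$ in stage $n$, and nothing after stage 1.

The excluded positions change $\widetilde\nu(B_\delta(\mathbf i))$ by a factor $\delta^{O(\eta)}$. They can be dropped from an upper bound for $\theta_\delta(B_\delta(\mathbf i))$. The law of large numbers on the other positions gives (5.1) when $\eta$ is small. ∎

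For small $\delta$, at least $\frac12\delta^{-h+\varepsilon}$ cubes satisfy (5.1). Hence $\liminf\ell^{-1}\log Z_\delta\ge h-q\alpha-(1+|q|)\varepsilon$. This proves Theorem 2.1.

### 5.4. Proof of Corollary 2.2

The function $P$ is the maximum of a compact family of affine functions of $q$. It is therefore differentiable at 1 if all maximisers at $q=1$ have the same slope.

At $q=1$ we have $t(C,\mathbf p)=-\sum_nC_nD(\mathbf p_n\|\mu_n^\sigma)$. This vanishes exactly when $\mathbf p_n=\mu_n^\sigma$ for all $n$ with $C_n>0$. In that case (2.1) says that
$$C_n=\frac1{\chi_{\sigma_n}(\boldsymbol\mu)}-\frac1{\chi_{\sigma_{n+1}}(\boldsymbol\mu)},$$
where the second term is absent for $n=d$. So the maximisers come from the orderings which sort the exponents, and the slope is $-\sum_nC_nH(\mu_n^\sigma)$. If $C_n>0$, the set $\{\sigma_1,\dots,\sigma_n\}$ is the same for all such orderings. Hence so is the slope, and summation by parts gives the formula. ∎

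## 6. A uniform counting estimate

Notation in this section is independent of the rest of the paper. Let $\Gamma$ be a finite set of labels. Each $\gamma\in\Gamma$ has a slope $a_\gamma$ with $0<|a_\gamma|<1$, a finite non-empty digit set $\mathcal D_\gamma\subset\mathbb R$, and weights $w_\gamma:\mathcal D_\gamma\to(0,1]$ such that
$$|a_\gamma|\sum_{x\in\mathcal D_\gamma}w_\gamma(x)\le1.$$
For $\boldsymbol\gamma\in\Gamma^k$ and $u\in\mathcal D_{\boldsymbol\gamma}=\prod_j\mathcal D_{\gamma_j}$, put
$$a_{\boldsymbol\gamma}=\prod_ja_{\gamma_j},\qquad w(u)=\prod_jw_{\gamma_j}(u_j),\qquad X(u)=\sum_ja_{\gamma_1}\cdots a_{\gamma_{j-1}}u_j.$$

**Proposition 6.1.** *Suppose there is $c>0$ such that, for infinitely many $k$, we have $|X(u)-X(v)|\ge c^k$ for all $\boldsymbol\gamma\in\Gamma^k$ and all distinct $u,v\in\mathcal D_{\boldsymbol\gamma}$. Then, uniformly in $\boldsymbol\gamma\in\Gamma^k$ and $x\in\mathbb R$,*
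$$\sum_{u:\,|X(u)-x|\le|a_{\boldsymbol\gamma}|}w(u)\le2^{o(k)}\qquad(k\to\infty).$$

We use three standard facts. First, two random variables which determine each other up to boundedly many possibilities have the same entropy up to $O(1)$. Second, for discrete laws $\mathsf P,\mathsf P_0$ and $\phi>0$,
$$H(\mathsf P)\ge-\log\max\mathsf P_0-D(\mathsf P\|\mathsf P_0),\qquad\mathbb E_{\mathsf P}\log\phi\le D(\mathsf P\|\mathsf P_0)+\log\mathbb E_{\mathsf P_0}\phi.\tag{6.1}$$
The third is the Kolmogorov–Rogozin inequality [Pe, Chapter III]. If $Q(\zeta)$ is the largest probability that $\zeta$ lies in a closed interval of a given length, then independent variables satisfy
$$Q\Big(\sum_r\zeta_r\Big)\le C\Big(\sum_r(1-Q(\zeta_r))\Big)^{-1/2}$$
with an absolute constant $C$.

*Proof.* Write $[x]_l=2^{-l}\lfloor2^lx\rfloor$ and $t(\boldsymbol\gamma)=\lfloor-\log|a_{\boldsymbol\gamma}|\rfloor$. Let $h_{\boldsymbol\gamma}=\log\sum_uw(u)$, which is additive in $\boldsymbol\gamma$. Let $\eta_{\boldsymbol\gamma}=2^{-h_{\boldsymbol\gamma}}w$, a product probability measure. The hypotheses on the weights give
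$$\eta_{\boldsymbol\gamma}\le2^{-h_{\boldsymbol\gamma}},\qquad h_{\boldsymbol\gamma}\le t(\boldsymbol\gamma)+1.\tag{6.2}$$

Fix $\rho>1$. For a random word $U\in\mathcal D_{\boldsymbol\gamma}$ with any law, let $D(U)$ be its relative entropy with respect to $\eta_{\boldsymbol\gamma}$. Define its *cost*
$$\mathcal C(U)=H\big([X(U)]_{t(\boldsymbol\gamma)}\big)+\rho D(U)-h_{\boldsymbol\gamma}.$$
Let $b_k$ be the minimal cost over all $\boldsymbol\gamma\in\Gamma^k$ and all $U$. Clearly $b_k=O(k)$.

It suffices to prove $b_k\ge-o(k)$ for each $\rho>1$. Indeed, let $A$ be the set of words in the proposition, and let $U$ have the law $\eta_{\boldsymbol\gamma}$ conditioned on $A$. Then $b_k\le O(1)-\rho\log\eta_{\boldsymbol\gamma}(A)-h_{\boldsymbol\gamma}$, so
$$\log\sum_{u\in A}w(u)\le(1-1/\rho)h_{\boldsymbol\gamma}+o(k).$$
Since $h_{\boldsymbol\gamma}=O(k)$, we can let $\rho\to1$.

**Step 1: splitting a word.** Let $W=(U,V)$ be a random word for $\boldsymbol\gamma\boldsymbol\gamma'$, where $\boldsymbol\gamma$ and $\boldsymbol\gamma'$ have lengths $k$ and $L$. Put $M=t(\boldsymbol\gamma')$ and
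$$G=\lfloor X(U)/a_{\boldsymbol\gamma}\rfloor,\qquad\xi=[X(U)/a_{\boldsymbol\gamma}]_M-G\in[0,1),\qquad Y=[X(V)]_M.$$
Then $X(W)/a_{\boldsymbol\gamma}=G+\xi+Y+O(2^{-M})$, and $\xi+Y$ is bounded. So the entropy term in $\mathcal C(W)$ equals $H(G)+H(\xi+Y\mid G)+O(1)$. Furthermore,
$$H(\xi+Y\mid G)=I(U;\xi+Y\mid G)+H(Y\mid U)\ge I(\xi;\xi+Y\mid G)+H(Y)-I(U;V).$$
Since $D(W)=D(U)+D(V)+I(U;V)$, we obtain
$$\mathcal C(W)\ge\mathcal C(U)+\mathcal C(V)+(\rho-1)I(U;V)+I(\xi;\xi+Y\mid G)-O(1).\tag{6.3}$$
Thus $b_k$ is superadditive up to a constant, and $b_k=\beta k+o(k)$ for some $\beta$. Assume for a contradiction that $\beta<0$.

Let $k\to\infty$ along the sequence in the hypothesis. Take $L=N_0k$, with the integer $N_0$ fixed so large that $2^{-M}<c^k$. Then $M\asymp k$, and $(G,\xi)$ determines $U$. Choose $W$ of minimal cost $b_{k+L}$. As $I(\xi;Y\mid G)\le I(U;V)$, inequality (6.3) gives $\mathcal C(U)=\beta k+o(k)$ and
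$$\mathcal C(V)=\beta L+o(k),\qquad I(\xi;Y\mid G)+I(\xi;\xi+Y\mid G)=o(k).\tag{6.4}$$
By (6.2), $H(U)+D(U)\ge h_{\boldsymbol\gamma}$. Hence $\mathcal C(U)\ge H(G)-H(U)-O(1)$, and therefore
$$H(\xi\mid G)\ge|\beta|k-o(k).$$

For any $m_0$, the chain rule in each residue class modulo $m_0$ gives
$$\sum_{l=0}^MH([\xi]_{l+m_0}\mid G,[\xi]_l)\ge m_0\big(H(\xi\mid G)-m_0\big).$$
We can therefore fix $m_0$ such that, for large $k$,
$$\sum_{l=0}^MH([\xi]_{l+m_0}\mid G,[\xi]_l)\ge3(M+1).\tag{6.5}$$
Next fix a large $m\ge m_0$ and put $K=4^m$. From now on, implied constants in $O(\cdot)$ are independent of $m$ and $k$. Terms $o(k)$ may depend on $m$.

**Step 2: resampling.** Start with a copy $(G,Y_0)$ of $(G,Y)$. For $r=1,\dots,K$ proceed as follows.

- Draw $\xi_r$ from the law of $\xi$ given $G$ and $Y=Y_{r-1}$.
- Draw $\xi_r'$ from the law of $\xi$ given $G$ and $\xi+Y=\xi_r+Y_{r-1}$.
- Put $Y_r=Y_{r-1}+\xi_r-\xi_r'$.

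By induction, $(G,Y_r)$ has the law of $(G,Y)$, while $(G,\xi_r)$ and $(G,\xi'_r)$ have the law of $(G,\xi)$. Let $\Omega=(G,Y_0,\xi_1',\dots,\xi_K')$. Then $Y_K$ equals $\xi_1+\dots+\xi_K$ plus a function of $\Omega$.

By the chain rule and (6.4),
$$\begin{aligned}H(\Omega,\xi_1,\dots,\xi_K\mid G)&=H(Y\mid G)+KH(\xi\mid G,Y)+KH(\xi\mid G,\xi+Y)\\&=H(Y\mid G)+2KH(\xi\mid G)-o(k).\end{aligned}$$
Also $H(\Omega\mid G)\le H(Y\mid G)+KH(\xi\mid G)$. So the non-negative numbers
$$d_l=KH([\xi]_l\mid G)-H([\xi_1]_l,\dots,[\xi_K]_l\mid\Omega)$$
satisfy $d_l=d_M=o(k)$ for $l\ge M$.

Let $\mathcal F_l$ be generated by $\Omega$ and all the $[\xi_r]_l$. Let $\mathsf P$ be the joint law of the variables $[\xi_r]_{l+2m}$ given $\mathcal F_l$. Let $\mathsf P_r$ be the law of $[\xi_r]_{l+2m}$ given only $(G,[\xi_r]_l)$, and let $\mathsf P_0=\bigotimes_r\mathsf P_r$. Then
$$\kappa_l:=\mathbb E\,D(\mathsf P\|\mathsf P_0)=d_{l+2m}-d_l,\qquad\text{so}\qquad\sum_{l\ge0}\kappa_l\le2md_M=o(k).\tag{6.6}$$

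**Step 3: saturation at many scales.** Let $Q_r$ be the largest $\mathsf P_r$-mass of a closed interval of length $2^{-l-m_0}$. Such an interval meets at most two dyadic cells of that length. Hence the entropy of $[\xi_r]_{l+m_0}$ under $\mathsf P_r$ is at most $2+m_0(1-Q_r)$. By (6.5), the average of $\mathbb E(1-Q_r)$ over $0\le l\le M$ is at least $1/m_0$. So the events
$$E_l=\Big\{\sum_r(1-Q_r)\ge K/(2m_0)\Big\}\in\mathcal F_l$$
satisfy
$$\sum_{l=0}^M\mathbb P(E_l)\ge M/(2m_0).\tag{6.7}$$

Let $m\le l\le M$ and condition on an atom of $\mathcal F_l$ inside $E_l$. Put $S=\sum_r[\xi_r]_{l+2m}$. Up to a constant, $Y_K$ differs from $S$ by at most $K2^{-l-2m}=2^{-l}$.

By the Kolmogorov–Rogozin inequality, $S$ lies in a given interval of length $2^{-l}$ with $\mathsf P_0$-probability $O(2^{-m})$. The first inequality in (6.1) gives
$$H([Y_K]_l)\ge m-D(\mathsf P\|\mathsf P_0)-O(1).$$
Under $\mathsf P_0$ the variance of $S$ is at most $K4^{-l}=4^{m-l}$. So the integer $J=\lfloor2^{l-m}(S-\mathbb E_{\mathsf P_0}S)\rfloor$ satisfies $\mathbb E_{\mathsf P_0}J^2=O(1)$. Any integer random variable has $H(J)\le O(1)+\mathbb E\log(1+J^2)$. The second inequality in (6.1) therefore gives
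$$H([Y_K]_{l-m})\le D(\mathsf P\|\mathsf P_0)+O(1).$$
Subtract these two bounds and average over the atoms. Since conditioning reduces entropy,
$$\mathbb P(E_l)\,H([Y_K]_l\mid[Y_K]_{l-m},E_l)\ge m\mathbb P(E_l)-2\kappa_l-O(1).\tag{6.8}$$

**Step 4: saturation is too expensive.** As $Y_K$ has the law of $Y$, we may enlarge the probability space so that it carries a copy of $V$ with $[X(V)]_M=Y_K$. We now write $Y$ for $Y_K$.

Let $j(l)$ be the largest $j\le L$ with $t(\gamma'_1\dots\gamma'_j)\le l$. For $m\le l\le M$, let $V_l^-$ consist of the first $j(l-m)$ digits of $V$, and let $V_l$ consist of the next $n_l=j(l)-j(l-m)\asymp m$ digits. Let $h_l$ be the value of $h$ on the labels of $V_l$. By (6.2), $h_l\le m+O(1)$. Put
$$c_l=H([Y]_l\mid[Y]_{l-m})+\rho D(V_l\mid V_l^-)-h_l,$$
where $D(V_l\mid V_l^-)$ is the mean relative entropy of the conditional law. The chain rule in each residue class modulo $m$ gives
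$$\sum_{l=m}^Mc_l\le m\,\mathcal C(V)+O(m^2)=m\beta L+o(k).\tag{6.9}$$

To bound $c_l$ from below, condition on whether $E_l$ occurs. This does not increase the entropy term, and it increases the relative entropy by at most 1.

On $E_l$, discard the relative entropy and use (6.8) with $h_l\le m+O(1)$. The contribution is at least $-2\kappa_l-O(1)$.

On the complement, condition on $V_l^-$ as well. Then $[Y]_{l-m}$ takes boundedly many values. Also $[Y]_l$ and the rounded value of $X(V_l)$ which appears in its cost determine each other up to boundedly many possibilities. So the contribution is at least $(1-\mathbb P(E_l))b_{n_l}-O(1)$.

Consequently
$$c_l\ge\beta n_l+|\beta|n_l\mathbb P(E_l)-\varepsilon_mm-2\kappa_l,$$
where $\varepsilon_m$ is independent of $k$ and tends to 0 as $m\to\infty$. Now sum over $l$, using $\sum_ln_l\le mL$, (6.6) and (6.7). For some $c_1>0$ independent of $m$,
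$$\sum_{l=m}^Mc_l\ge m\beta L+(c_1-\varepsilon_m)mM-o(k).$$
If $m$ is chosen with $\varepsilon_m<c_1$, this contradicts (6.9). Hence $\beta\ge0$. ∎

## 7. Proof of Theorem 3.2

We begin with an upper bound which needs no separation:
$$\limsup_{\delta\to0}\ell^{-1}\log T_\delta(\nu,q)\le P(q)\qquad\text{for }q\le1.\tag{7.1}$$
For $0\le q\le1$, this follows from the subadditivity of $x^q$, since the image of a cube meets $O(1)$ balls of a packing. For $q<0$, each ball of a packing contains the image of a cube of scale $c\delta$, for a fixed small $c$. These cubes are distinct, so $T_\delta\le Z_{c\delta}$.

### 7.1. Proof of part (a)

**Lemma 7.1.** *Under (L) and (E), a ball of radius $\delta$ meets the images of at most $\delta^{-o(1)}$ approximate cubes of scale $\delta$, uniformly in the ball.*

*Proof.* Fix $\sigma\in\mathcal A$ and the stopping times $L_1\ge\dots\ge L_d$. There are $O(\ell^d)$ choices. A cube with these data is determined by words $u_n\in(\mathcal I_n^\sigma)^{L_n}$, where $u_n$ lies over the first $L_n$ letters of $u_{n-1}$. If its image meets $B(x,\delta)$, then $f_{u_n}^{(\sigma_n)}$ has ratio comparable to $\delta$ and sends 0 to within $O(\delta)$ of $x_{\sigma_n}$. It suffices to show that, given the word under $u_n$, there are $\delta^{-o(1)}$ such words $u_n$.

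Fix $N$ and cut the words into blocks of length $N$. Discarding the last incomplete block costs a factor $O_N(1)$. Label a block by $\gamma=(b,a)$, where $b\in(\mathcal I_{n-1}^\sigma)^N$ is the word under it and $a$ is its slope in the coordinate $\sigma_n$. Let $\mathcal D_\gamma$ be the set of translations, in this coordinate, of the blocks with label $\gamma$. Put $a_\gamma=a$ and $w_\gamma=1$.

Appending a common suffix to two words of equal slope does not change the difference of their translations. So (E) shows that distinct blocks with the same label give distinct digits, and that the separation hypothesis of Proposition 6.1 holds. By (L), the ratios of all the blocks over $b$ add up to at most 1. Hence $|a_\gamma|\,\#\mathcal D_\gamma\le1$.

Proposition 6.1 gives $2^{o(\ell)}$ words for each sequence of labels. Given the underlying word, there are at most $(N+1)^{\#\mathcal I\cdot L_n/N}$ such sequences. Let $\delta\to0$ and then $N\to\infty$. ∎

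Let $q\ge0$. By the lemma, the mass of a ball is at most $\delta^{-o(1)}$ times the largest mass of a cube whose image meets it. Each image meets $O(1)$ balls of a packing. So $T_\delta\le\delta^{-o(1)}Z_\delta$.

Conversely, for each cube $B$ of scale $c\delta$ choose $x_B\in\pi(B)$. If $c$ is small, then $\nu(B(x_B,\delta))\ge\widetilde\nu(B)$. By the lemma, each of these balls meets $\delta^{-o(1)}$ others. They can therefore be split into $\delta^{-o(1)}$ packings, and $T_\delta\ge\delta^{o(1)}Z_{c\delta}$. This proves (a).

### 7.2. Isolated words

Call $\mathbf i$ *$(\delta,\eta)$-isolated* if the following holds for every $\mathbf j$ with $|\pi\mathbf j-\pi\mathbf i|\le2\delta$ and every $n$: there are at most $\eta\ell$ indices $k\le L_\delta(\mathbf i,n)$ with $f_{j_k}^{(n)}\ne f_{i_k}^{(n)}$.

**Lemma 7.2.** *Let $\mathcal P_0$ be a dense set of positive probability vectors. Suppose that, for every test measure with vectors in $\mathcal P_0$ and every $\eta>0$, the probability of being $(\delta,\eta)$-isolated tends to 1. Then $T(\nu,q)=P(q)$ for all $q\le1$.*

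*Proof.* Fix $\varepsilon>0$ and take the test measure from Lemma 5.1. Let $p_0>0$ be a lower bound for the entries of $\boldsymbol\mu$ and of all the $\mathbf r_n$. Let $m$ denote either $\widetilde\nu$ or $\theta_\delta$.

If $\mathbf i$ is isolated, each $\mathbf j$ with $\pi\mathbf j\in B(\pi\mathbf i,2\delta)$ satisfies the conditions defining $B_\delta(\mathbf i)$ outside some set $J\subset[1,\Lambda\ell]$ of at most $d\eta\ell$ positions. Therefore, if $\eta$ is small enough,
$$m\big(\pi^{-1}B(\pi\mathbf i,2\delta)\big)\le\sum_Jp_0^{-\#J}\,m(B_\delta(\mathbf i))\le\delta^{-\varepsilon}m(B_\delta(\mathbf i)).\tag{7.2}$$
Also $\nu(B(\pi\mathbf i,\delta))\ge\widetilde\nu(B_{c\delta}(\mathbf i))\gtrsim\widetilde\nu(B_\delta(\mathbf i))$.

For small $\delta$, the isolated words satisfying (5.1) have $\theta_\delta$-measure at least $1/2$. Choose a maximal family of them whose images are more than $2\delta$ apart. The $2\delta$-balls around these images cover the images of all such words. By (5.1) and (7.2), the family has at least $\frac12\delta^{-h+2\varepsilon}$ members.

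The $\delta$-balls around the same points are disjoint, and each has $\nu$-mass $\delta^{\alpha+O(\varepsilon)}$. Hence $\liminf\ell^{-1}\log T_\delta\ge h-q\alpha-O((1+|q|)\varepsilon)$. Now let $\varepsilon\to0$ and use (7.1). ∎

### 7.3. Proof of part (b)

We check the hypothesis of Lemma 7.2, with the dense set given by (S). Fix a test measure and a small $\varepsilon>0$. We claim that, with probability tending to 1,
$$\Delta(\tau^k\mathbf i)\ge\delta^\varepsilon\qquad\text{for all }0\le k\le\Lambda\ell.\tag{7.3}$$

Changing a word after its first $r\ge1$ letters changes $\Delta$ by $O(\lambda_{\max}^r)$, because the same change can be made in the competing word $\mathbf j$. Choose $r=O(\varepsilon\ell)$ so that this error is at most $\delta^\varepsilon$. For small $\varepsilon$, the law of the letters changes at most once in any $r$ consecutive positions. Let $p_0$ be the least entry of the $\mathbf r_n$, fix a small $\kappa>0$, and consider a given $k$.

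If the law does not change in the $\kappa\ell$ positions after $k$, then for some $n$ the probability that $\Delta(\tau^k\mathbf i)<\delta^\varepsilon$ is at most
$$\mathbf r_n^{\mathbb N}\{\Delta\le\delta^\varepsilon+O(\lambda_{\max}^{\kappa\ell})\}.$$
Otherwise, the joint law of the $r$ letters after $k$ is at most $p_0^{-\kappa\ell}$ times a Bernoulli law. The probability is then at most
$$p_0^{-\kappa\ell}\,\mathbf r_n^{\mathbb N}\{\Delta\le2\delta^\varepsilon\}.$$
By (S) and Markov's inequality, both bounds are at most a positive power of $\delta$, provided that $\kappa$ is small. Summing over $k$ proves (7.3).

Now let $\mathbf i$ satisfy (7.3), and let $|\pi\mathbf j-\pi\mathbf i|\le2\delta$. Let $\sigma\in\mathcal A$ be the ordering of the word $\mathbf j$, and put $L_n=L_\delta(\mathbf j,\sigma_n)$. We show by induction that $\Pi_n^\sigma\mathbf i$ and $\Pi_n^\sigma\mathbf j$ agree in the first $L_n-r_n$ places, for some integers $r_n=O(\varepsilon\ell+1)$. Put $r_0=0$.

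Let $k_1=L_n-r_{n-1}$. By the induction hypothesis and the ordering, the images under $\Pi_{n-1}^\sigma$ agree up to place $k_1$. Suppose that the images under $\Pi_n^\sigma$ first differ at place $k+1\le k_1$. Let $\mathbf j'$ follow $\mathbf j$ up to place $k_1$ and follow $\mathbf i$ afterwards. Then $\Pi_{n-1}^\sigma\mathbf j'=\Pi_{n-1}^\sigma\mathbf i$, so
$$\delta\lambda_{\max}^{k+1-L_n}\,\Delta(\tau^k\mathbf i)\le|\pi_{\sigma_n}(\mathbf i)-\pi_{\sigma_n}(\mathbf j')|\lesssim\delta\lambda_{\min}^{-r_{n-1}}.$$
By (7.3), $L_n-k=O(r_{n-1}+\varepsilon\ell+1)$. This completes the induction.

It follows that $L_\delta(\mathbf i,\sigma_n)\le L_n+O(r_n+1)$. So $\mathbf i$ is $(\delta,O(\varepsilon))$-isolated for small $\delta$. As $\varepsilon$ can be taken arbitrarily small, Lemma 7.2 proves (b).

### 7.4. Proof of part (c)

Under the SPPC the open intervals in a fibre are disjoint subsets of $[0,1]$, which gives (L). Distinct words of length $k$ over the same word also have disjoint open intervals. This gives (E) with $c=\lambda_{\min}$. Finally,
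$$\Delta_n^\sigma(\mathbf i)\ge\lambda_{\min}\operatorname{dist}(\pi_{\sigma_n}(\tau\mathbf i),\{0,1\}).$$
By the standing assumptions there is a word $e$, of length at most two, with $f_e^{(\sigma_n)}([0,1])\subset(0,1)$. If $e$ occurs among the first $k$ letters of $\tau\mathbf i$, then $\Delta_n^\sigma(\mathbf i)\gtrsim\lambda_{\min}^k$. For any positive $\mathbf p$, the probability that it does not occur there is exponentially small in $k$. This gives (S). ∎

## 8. Proof of Theorems 3.3 and 3.4

### 8.1. Proof of Theorem 3.3

Fix $\sigma\in\mathcal A$ and $n$. Suppose that $\Pi_n^\sigma i_1$ and $\Pi_n^\sigma j_1$ are distinct elements of one fibre. The difference $\pi_{\sigma_n}(\mathbf i)-\pi_{\sigma_n}(\mathbf j)$ is a linear functional of the translation vector $\mathbf t\in\mathbb R^M$, and its norm is bounded below uniformly in $\mathbf i,\mathbf j$.

To see this, choose $\mathbf t\in[0,1]^M$ so that all coordinate maps send $[0,1]$ into itself, with the intervals of $i_1$ and $j_1$ at opposite ends. At this $\mathbf t$ the functional has modulus at least $1-\lambda_{i_1}^{(\sigma_n)}-\lambda_{j_1}^{(\sigma_n)}>0$.

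Consider the Borel set of $\mathbf t$ for which (E) fails, or the integrability in (S) fails for some positive rational $\mathbf p$. Suppose that its dimension exceeds $M-1+\alpha$ for some $\alpha\in(s,1)$. By Frostman's lemma it carries a compactly supported probability measure $m$ with $m(B(\mathbf t,r))\lesssim r^{M-1+\alpha}$. Covering a slab by balls shows that every linear functional $\phi$ satisfies
$$m\{|\phi|\le r\}\lesssim(r/\|\phi\|)^\alpha.\tag{8.1}$$

Let $u,v$ be as in (E), of length $k$. The difference of their translations equals $\pi_{\sigma_n}(u\mathbf a)-\pi_{\sigma_n}(v\mathbf a)$ for any $\mathbf a\in\Sigma$. After removing the common prefix, we see that it is a functional of norm $\gtrsim\lambda_{\min}^k$. By (8.1), the set on which some such difference is smaller than $c^k$ has $m$-measure
$$O\big((\#\mathcal I)^{2k}(c/\lambda_{\min})^{\alpha k}\big).$$
This is summable for small $c$. So (E) holds $m$-almost everywhere.

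Next fix $\mathbf i$ and $r\in(0,1)$. Consider the words $v$ in the alphabet $\mathcal I_n^\sigma$ which lie over a prefix of $\Pi_{n-1}^\sigma\mathbf i$, stopped when their ratio in the coordinate $\sigma_n$ first becomes at most $r$. By the choice of $s$, the $s$-th powers of their ratios add up to at most 1. So there are $O(r^{-s})$ of them.

Extend each $v$ by the remaining letters of $\mathbf i$. If $\Delta_n^\sigma(\mathbf i)\le r$, then one of the extended words, with $v_1\ne\Pi_n^\sigma i_1$, codes a point within $O(r)$ of $\pi_{\sigma_n}(\mathbf i)$ in this coordinate. By (8.1),
$$m\{\mathbf t:\ \Delta_n^\sigma(\mathbf i)\le r\}\lesssim r^{\alpha-s}$$
uniformly in $\mathbf i$. Hence $\iint\Delta^{-c}\,d\mathbf p^{\mathbb N}\,dm<\infty$ for $0<c<\alpha-s$ and every $\mathbf p$. So, $m$-almost everywhere, the integrability in (S) holds for all positive rational $\mathbf p$.

This contradicts the choice of $m$ and proves the dimension bound. The formula follows from Theorems 3.2 and 2.1. ∎

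### 8.2. Proof of Theorem 3.4

Comparing a string in $\mathcal E_n^k$ with the zero string shows that (E) holds. So Theorem 3.2(a) covers $q\ge0$. It remains to check the hypothesis of Lemma 7.2. Fix a test measure. The stopping times $L_1\ge\dots\ge L_d$ do not depend on the word.

For one of its vectors $\mathbf r$ and $e\in\mathcal E_n$, let
$$v(e)=\mathbf r\{i:\ t_i^{(n)}-t_j^{(n)}=e\text{ for some }j\text{ with }\Pi_{n-1}j=\Pi_{n-1}i\}.$$
Then $v(0)=1$. If $e\ne0$, then $0<v(e)<1$, because the leftmost or the rightmost letter of a fibre has no such partner $j$. Also $\sum_ev(e)$ is the expected size of the fibre, which is less than $1/|a_n|$ since (L) is strict.

We can therefore choose $\kappa>1$ such that the weights
$$w(0)=1,\qquad w(e)=\kappa v(e)\quad(e\ne0)$$
satisfy $w\le1$ and $|a_n|\sum_ew(e)\le1$, for all $n$ and all the vectors $\mathbf r$. Write $v_k,w_k$ for the functions belonging to position $k$.

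Choose $\eta=\eta_d>\dots>\eta_1>\eta_0=0$, each sufficiently small in terms of the previous one. We prove the following by induction on $n$. With probability tending to 1, every $\mathbf j$ with $|\pi\mathbf j-\pi\mathbf i|\le2\delta$ has $\Pi_nj_k\ne\Pi_ni_k$ for at most $\eta_n\ell$ indices $k\le L_n$. This is trivial for $n=0$.

Suppose that $\mathbf j$ satisfies the bound for $n-1$ and violates it for $n$. Let $J$ be the set of $k\le L_n$ with $\Pi_{n-1}j_k\ne\Pi_{n-1}i_k$, so that $\#J\le\eta_{n-1}\ell$. Put $e_k=t_{i_k}^{(n)}-t_{j_k}^{(n)}$. For $k\notin J$ we have $e_k\in\mathcal E_n$, and at least $(\eta_n-\eta_{n-1})\ell$ of these are non-zero. Moreover,
$$\Big|\sum_{k\le L_n}a_n^{k-1}e_k\Big|\lesssim|a_n|^{L_n}.\tag{8.2}$$

Fix $J$ and $(e_k)_{k\in J}$. The letters of $\mathbf i$ are independent, so a given string $(e_k)_{k\notin J}$ of this kind arises from some $\mathbf j$ with probability at most
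$$\prod_{k\notin J}v_k(e_k)\le\kappa^{-(\eta_n-\eta_{n-1})\ell}\prod_{k\notin J}w_k(e_k).$$
Apply Proposition 6.1 with slope $a_n$. At the positions outside $J$ use the digit set $\mathcal E_n$ with the weights $w_k$. At the positions in $J$ use the single digit 0 with weight 1. The sum of $\prod_{k\notin J}w_k(e_k)$ over the strings satisfying (8.2) is then at most $2^{o(\ell)}$, uniformly in the fixed data.

There are at most $2^{\varphi(\eta_{n-1})\ell}$ choices of $J$ and $(e_k)_{k\in J}$, where $\varphi(x)\to0$ as $x\to0$. If $\eta_{n-1}$ is small enough in terms of $\eta_n$, the total probability tends to 0. This completes the induction.

Thus $\mathbf i$ is $(\delta,\eta)$-isolated with probability tending to 1, and Lemma 7.2 finishes the proof. ∎
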